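\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\cvd}{\;\xrightarrow[n\rightarrow\infty]{\text{(d)}}\;}
\newcommand{\cvp}{\;\xrightarrow[n\rightarrow\infty]{\P}\;}

\begin{document}

\title[The length of partial coalescent trees]{A short proof of the limit
theorem for the length of partial coalescent trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Delmas, Dhersin and
Siri-J\'egousse on the length of partial coalescent trees, under their
hypothesis. The number of blocks is compared with a random walk driven by the
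same uniform random variables, and the length is linearized by Taylor's
formula. The proof shows that the stable limit holds for every index
$\alpha\in(1,2)$, and not only below the golden ratio.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

In the Kingman coalescent \cite{kingman}, the ancestral lines of a sample
merge two at a time. If a single individual can be the parent of a sizeable
part of the population, many lines may merge at once, and one is led to the
$\Lambda$-coalescents of Pitman \cite{pitman} and Sagitov \cite{sagitov}. The
main example is the Beta coalescent with parameter $\alpha\in(1,2)$, see
Schweinsberg \cite{schweinsberg}. Neutral mutations fall on the genealogical
tree at a constant rate. Estimators of this rate, such as Watterson's
\cite{watterson}, are therefore governed by the length of the tree.

Delmas, Dhersin and Siri-J\'egousse \cite{dds} found the fluctuations of the
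length of the tree stopped after a number of coalescences proportional to the
sample size. Our aim is to derive their theorem directly from the transition
rates, with textbook tools only.

\subsection{The coalescent tree and its mutations}

Let $\Lambda$ be a finite measure on $(0,1]$. Set
$\nu(dx)=x^{-2}\Lambda(dx)$ and $\rho(x)=\nu((x,1])$. When the coalescent has
$m\geq2$ blocks, it loses $k$ of them, for $1\leq k\leq m-1$, at rate
\begin{equation}\label{eq:rates}
\int_{(0,1]}\binom{m}{k+1}x^{k+1}(1-x)^{m-k-1}\,\nu(dx).
\end{equation}
We write $g_m$ for the sum of these rates, and $X^{(m)}$ for the number of
blocks lost in the first jump from $m$. Start with $n$ blocks. Let $Y_k$ be
the number of blocks after $k$ coalescences, so that $Y_0=n$, and let
$\tau_n=\inf\{k;\ Y_k=1\}$. The length of the partial tree is
\[
L^{(n)}_t=\sum_{k=0}^{\lfloor nt\rfloor\wedge(\tau_n-1)}
\frac{Y_k}{g_{Y_k}}\,E_k ,
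\]
where the $E_k$ are exponential with mean $1$, independent of each other and
of $Y$. Given $L^{(n)}_t$, the number $K^{(n)}_t$ of mutations on this tree is
Poisson with mean $\theta L^{(n)}_t$, where $\theta>0$ is the mutation rate.

The hypothesis of \cite{dds} is that, for some $\alpha\in(1,2)$, $C_0>0$ and
$\zeta>1-1/\alpha$,
\begin{equation}\label{eq:H}
\rho(x)=C_0x^{-\alpha}+O(x^{-\alpha+\zeta}),\qquad x\in(0,1].
\end{equation}
The Beta$(2-\alpha,\alpha)$ distribution satisfies it with $\zeta=1$. We set
\[
\gamma=\alpha-1,\qquad \kappa=C_0\Gamma(2-\alpha),\qquad
\alpha_0=\frac{1+\sqrt5}{2}.
\]

\subsection{Known results}

\subsubsection{Partial trees}
For $t\in(0,\gamma)$, Theorem 6.1 in \cite{dds} gives a law of large numbers
for $L^{(n)}_t$. It also gives stable fluctuations of order
$n^{1-\alpha+1/\alpha}$ if $\alpha<\alpha_0$, and shows that the fluctuations
are smaller than any positive power of $n$ if $\alpha\geq\alpha_0$. The proof
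starts from estimates on two moments and on the Laplace transform of
$X^{(m)}$. Exponential martingales then yield limit theorems for $\tau_n$ and
for weighted sums of the jumps, and a remainder term is studied separately.

\subsubsection{Beta coalescent}
Kersting \cite{kersting} obtained the asymptotic distribution of the length of
the whole tree, which does change its nature at $\alpha_0$. He couples each
jump with a larger random variable of fixed law, using a monotonicity property
of the explicit Beta weights. Kersting, Schweinsberg and Wakolbinger
\cite{ksw} gave another approach, by Poisson integrals. The work closest to
ours is Section 2.1 in Birkner, Dahmer, Diehl and Kersting \cite{bddk}. They
bound the total error in Kersting's coupling by a sum over the states. With
the functional stable limit theorem and the asymptotics of $\tau_n$, they
deduce an invariance principle for $Y$, and they then expand powers of $Y_k$.
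These three papers treat the Beta$(2-\alpha,\alpha)$ case only.

\subsubsection{Number of coalescences}
Gnedin and Yakubovich \cite{gy} proved a stable limit for $\tau_n$ by
stochastic bounds on the jumps. Gnedin, Iksanov, Marynych and M\"ohle
\cite{gimm} simplified this for Beta measures: they compare the recursion for
$\tau_n$ with a renewal recursion in Wasserstein distance. Alsmeyer and
Marynych \cite{am} extended the method to absorption times of decreasing
Markov chains.

\subsection{Main result}

Let $V=(V_r,r\geq0)$ be the $\alpha$-stable L\'evy process such that
\begin{equation}\label{eq:V}
\E[\e^{-uV_r}]=\e^{ru^\alpha/\gamma},\qquad u\geq0 .
\end{equation}
This is the normalization of \cite{dds}; it makes the jumps of $V$ positive.
By analytic continuation, \eqref{eq:V} holds for all complex $u$ with
$\operatorname{Re}u\geq0$, powers being principal. For $t\in(0,\gamma)$, we
set
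\[
y(r)=1-\frac r\gamma,\qquad
a(t)=\frac1\kappa\int_0^t y(r)^{-\gamma}\,dr,\qquad
V^*_t=\frac\gamma\kappa\int_0^t y(r)^{-\alpha}\,V_r\,dr .
\]
Theorem \ref{theo:main} states that, under \eqref{eq:H} and for every
$\alpha\in(1,2)$,
\[
n^{-1+\alpha-1/\alpha}\left(L^{(n)}_t-a(t)n^{2-\alpha}\right)\cvd V^*_t .
\]
All three assertions of Theorem 6.1 in \cite{dds} follow from this single
convergence.

The proof rests on one estimate: the tail of $X^{(m)}$ is within
$O(m^{-\zeta})$ of a fixed tail in $\ell^1$ norm. We generate the jumps of $Y$
and the steps of a random walk from the same uniform random variables. Since
$Y$ visits each state at most once, the two paths stay within distance
$n^{1-\zeta}=o(n^{1/\alpha})$ of each other, and Taylor's formula concludes.
We need no stochastic domination, no moment or Laplace transform of $X^{(m)}$,
no limit theorem for $\tau_n$ and no functional limit theorem. There is also
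no case distinction on $\alpha$ or $\zeta$. The threshold $\alpha_0$ enters
\cite{dds} through error terms summed over all the states up to $n$, whereas
the partial tree only sees states of order $n$.

Several ingredients are borrowed. The plan of coupling, summing the errors
over the states and expanding is that of \cite{kersting,bddk} in the Beta
case. The use of the Wasserstein distance, which the coupling below attains,
comes from \cite{gimm,am}. The tail estimate \eqref{eq:tail} is a variant of
one in Section 3 of \cite{gy}. The limit law of the first jump, the removal of
the $E_k$ by a variance bound, the linearization and the passage to mutations
are in \cite{dds}. Our contribution is to see that \eqref{eq:tail}, used in
the quantile coupling, controls the whole path under the general hypothesis
\eqref{eq:H}, so that the rest of the machinery can be dropped. No result of
these papers is used without proof.

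\subsection{Organization of the paper}

Section \ref{sec:jump} contains the estimate on the first jump. In Section
\ref{sec:blocks} we compare $Y$ with a random walk, and in Section
\ref{sec:length} we linearize the length. Theorem \ref{theo:main} and its
corollary on the number of mutations are stated and proved in Section
\ref{sec:main}.

Constants in $O(\cdot)$ are deterministic and do not depend on $n$, $m$ or
$k$. We write $Z_n=O_\P(b_n)$ when the sequence $(Z_n/b_n)$ is tight.

\section{Estimates on the first jump}\label{sec:jump}

From now on \eqref{eq:H} is in force. It remains true if $\zeta$ is decreased,
and $1-1/\alpha=\gamma/\alpha<\gamma$. So we may and do assume that
\[
1-1/\alpha<\zeta<\gamma .
\]
For $k\geq1$ and $m\geq2$, we set
\[
p_k=\frac{\Gamma(k+1-\alpha)}{\Gamma(2-\alpha)\,k!}
\qquad\text{and}\qquad
p^{(m)}_k=\P(X^{(m)}\geq k).
\]

\begin{lem}\label{lem:jump}
For $m\geq2$, we have
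\[
\frac m{g_m}=\frac{m^{-\gamma}}{\kappa}\left(1+O(m^{-\zeta})\right)
\qquad\text{and}\qquad
\sum_{k\geq1}\left|p^{(m)}_k-p_k\right|=O(m^{-\zeta}).
\]
\end{lem}

\begin{proof}
Let $1\leq k<m$, and let $Z$ be the $(k+1)$-th smallest of $m$ independent
uniform random variables on $(0,1)$. A binomial random variable with
parameters $(m,x)$ is at least $k+1$ with probability $\P(Z<x)$. So
\eqref{eq:rates} and Fubini's theorem give
\[
g_m\,p^{(m)}_k=\int_{(0,1]}\P(Z<x)\,\nu(dx)=\E[\rho(Z)].
\]
The law of $Z$ is Beta$(k+1,m-k)$. Hence, for fixed $b<2$,
\[
\E[Z^{-b}]=\frac{q_b(k)}{q_b(m)},\qquad\text{where}\quad
q_b(k)=\frac{\Gamma(k+1-b)}{k!}=k^{-b}\left(1+O(1/k)\right)
\]
by Stirling's formula. Taking $b=\alpha$ and $b=\alpha-\zeta$, we get from
\eqref{eq:H} that $g_mp^{(m)}_k=C_0p_k/p_m+O((m/k)^{\alpha-\zeta})$. With
$s_m=g_mp_m/C_0>0$, this reads
\begin{equation}\label{eq:tail}
s_m\,p^{(m)}_k=p_k+O(m^{-\zeta}k^{-\alpha+\zeta}).
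\end{equation}
This also holds for $k\geq m$, since then $p^{(m)}_k=0$ and
$p_k=O(k^{-\alpha})$.

As $p^{(m)}_1=p_1=1$, the case $k=1$ gives $s_m=1+O(m^{-\zeta})$, and thus
$1/s_m=1+O(m^{-\zeta})$. The first claim follows, because
$m/g_m=mp_m/(C_0s_m)$. Dividing \eqref{eq:tail} by $s_m$ gives
$p^{(m)}_k-p_k=O(m^{-\zeta}k^{-\alpha+\zeta})$. Since $\alpha-\zeta>1$, we can
sum over $k$ to get the second claim.
\end{proof}

\section{Asymptotics for the number of blocks}\label{sec:blocks}

We fix $t\in(0,\gamma)$, and note that $t<1$. The sequence $(p_k)$ decreases
from $1$ to $0$, so there is a positive integer-valued random variable $\xi$
with $\P(\xi\geq k)=p_k$. By the binomial series,
\[
\sum_{k\geq1}p_ks^k=\frac{1-(1-s)^\gamma}{\gamma},\qquad |s|\leq1 .
\]
In particular $\E[\xi]=1/\gamma$. As $u\to0$ with $\operatorname{Re}u\geq0$,
we also get
\[
\E[\e^{-u\xi}]=1-(\e^u-1)\sum_{k\geq1}p_k\e^{-uk}
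=1-\frac u\gamma+\frac{u^\alpha}\gamma+O(|u|^2),
\]
that is,
\begin{equation}\label{eq:laplace}
\E[\e^{-u(\xi-1/\gamma)}]=\exp\left(u^\alpha/\gamma+O(|u|^2)\right).
\end{equation}
Let $(\xi_k,k\geq1)$ be independent copies of $\xi$, and
$S_k=\sum_{i=1}^k(\xi_i-1/\gamma)$. The next lemma is a classical consequence
of \eqref{eq:laplace}; we include its proof.

\begin{lem}\label{lem:walk}
We have $\max_{k\leq n}|S_k|=O_\P(n^{1/\alpha})$. Moreover, if $w$ is
continuous and non-negative on $[0,t]$, then
\[
n^{-1/\alpha}\int_0^tw(r)\,S_{\lfloor nr\rfloor}\,dr\cvd
\int_0^tw(r)\,V_r\,dr .
\]
\end{lem}

\begin{proof}
Since $S_n$ is centered and $\max(-x,0)\leq\e^{-x}$, \eqref{eq:laplace} gives
\[
n^{-1/\alpha}\,\E[|S_n|]\leq2\,\E\left[\exp(-n^{-1/\alpha}S_n)\right]=O(1).
\]
The first claim follows by Doob's maximal inequality.

Set $f(s)=\int_s^tw(r)\,dr$, and consider
\begin{align*}
I_n&=n^{-1/\alpha}\int_0^tw(r)\,S_{\lfloor nr\rfloor}\,dr
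=\sum_{1\leq k\leq nt}f(k/n)\,n^{-1/\alpha}(\xi_k-1/\gamma),\\
J_n&=\int_0^tw(r)\,V_{\lfloor nr\rfloor/n}\,dr
=\sum_{1\leq k\leq nt}f(k/n)\,(V_{k/n}-V_{(k-1)/n}).
\end{align*}
Both sums have independent terms. For fixed purely imaginary $u$,
\eqref{eq:laplace} and \eqref{eq:V} give
$\E[\e^{-uI_n}]=\E[\e^{-uJ_n}]\exp(O(n^{1-2/\alpha}))$, and the last factor
tends to $1$. As $V$ is c\`adl\`ag, $J_n$ converges a.s.\ to
$\int_0^tw(r)V_r\,dr$. We conclude by L\'evy's continuity theorem.
\end{proof}

We now construct $Y$ and the walk together. Let $(U_k,k\geq1)$ be independent
uniform random variables on $(0,1)$, independent of the $E_k$. For integers
$m\leq1$, put $p^{(m)}_j=p_j$. Starting from $Y_0=n$, define
\[
\xi_k=\sum_{j\geq1}\ind\{U_k\leq p_j\},\qquad
X_k=\sum_{j\geq1}\ind\{U_k\leq p_j^{(Y_{k-1})}\},\qquad
Y_k=Y_{k-1}-X_k .
\]
The $\xi_k$ are independent copies of $\xi$. Until it hits $1$, the chain $Y$
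is the jump chain of the coalescent. Afterwards it keeps decreasing, with
steps $\xi_k$, which does not affect $L^{(n)}_t$. We set
$\eta_n=n^{1/\alpha-1}$, and define the fluctuation process $W_n$ by
\begin{equation}\label{eq:W}
\frac{Y_{\lfloor nr\rfloor}}n=y(r)-\eta_nW_n(r),\qquad r\in[0,t].
\end{equation}

\begin{prop}\label{prop:W}
The sequence $M_n=\sup_{r\leq t}|W_n(r)|$ is tight, and
\[
\int_0^ty(r)^{-\alpha}\,W_n(r)\,dr\cvd\int_0^ty(r)^{-\alpha}\,V_r\,dr .
\]
\end{prop}

\begin{proof}
Let $d(m)=\sum_{j\geq1}|p^{(m)}_j-p_j|$, which vanishes for $m\leq1$. Since
$U_k$ is independent of $Y_{k-1}$, the triangle inequality gives
$\E[|X_k-\xi_k|]\leq\E[d(Y_{k-1})]$. The chain $Y$ is strictly decreasing, so
it visits each state at most once. By Lemma \ref{lem:jump},
\[
\E\Big[\sum_{k\geq1}|X_k-\xi_k|\Big]\leq\sum_{m=2}^nd(m)
=O(n^{1-\zeta})=o(n^{1/\alpha}).
\]
On the other hand, \eqref{eq:W} gives
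\[
n^{1/\alpha}W_n(r)=S_{\lfloor nr\rfloor}
+\sum_{k=1}^{\lfloor nr\rfloor}(X_k-\xi_k)
-\frac{nr-\lfloor nr\rfloor}\gamma .
\]
Thus $\sup_{r\leq t}|W_n(r)-n^{-1/\alpha}S_{\lfloor nr\rfloor}|$ tends to $0$
in probability. Both claims now follow from Lemma \ref{lem:walk} with
$w=y^{-\alpha}$.
\end{proof}

\section{Linear approximation of the length of the tree}\label{sec:length}

We keep $t\in(0,\gamma)$ and the construction of Section \ref{sec:blocks}.

\begin{lem}\label{lem:length}
We have
\[
n^{\alpha-2}L^{(n)}_t=a(t)
+\eta_n\,\frac\gamma\kappa\int_0^ty(r)^{-\alpha}\,W_n(r)\,dr
+O_\P\left(n^{-1/2}+n^{-\zeta}+\eta_n^2\right).
\]
\end{lem}

\begin{proof}
Let $\delta=y(t)/2>0$ and $A_n=\{\eta_nM_n\leq\delta\}$. By Proposition
\ref{prop:W}, $\P(A_n)$ tends to $1$, so it is enough to argue on $A_n$, with
$n\geq2/\delta$. There, \eqref{eq:W} gives $Y_k\geq\delta n\geq2$ for all
$k\leq nt$. In particular $\tau_n>\lfloor nt\rfloor$, and
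$Y_k/g_{Y_k}=O(n^{-\gamma})$ for these $k$ by Lemma \ref{lem:jump}.

The event $A_n$ depends only on $Y$. Given $Y$, on $A_n$, the random variable
$n^{\alpha-2}L^{(n)}_t$ has variance
\[
n^{2\gamma-2}\sum_{k=0}^{\lfloor nt\rfloor}
\left(\frac{Y_k}{g_{Y_k}}\right)^2=O(1/n).
\]
By Chebyshev's inequality, it is within $O_\P(n^{-1/2})$ of its conditional
mean. By Lemma \ref{lem:jump} and \eqref{eq:W}, this mean is
\begin{align*}
n^{\gamma-1}\sum_{k=0}^{\lfloor nt\rfloor}\frac{Y_k}{g_{Y_k}}
&=\frac1{\kappa n}\sum_{k=0}^{\lfloor nt\rfloor}
\left(\frac{Y_k}n\right)^{-\gamma}+O(n^{-\zeta})\\
&=\frac1\kappa\int_0^t\left(y(r)-\eta_nW_n(r)\right)^{-\gamma}dr
+O(n^{-\zeta}).
\end{align*}
Here the sum and the integral differ only by a fraction of the last term,
which is $O(1/n)$. Finally, $x\mapsto x^{-\gamma}$ has a bounded second
derivative on $[\delta,\infty)$. So, uniformly in $r\in[0,t]$,
\[
\left(y(r)-\eta_nW_n(r)\right)^{-\gamma}
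=y(r)^{-\gamma}+\gamma\,\eta_n\,y(r)^{-\alpha}\,W_n(r)+O(\eta_n^2M_n^2).
\]
Integrate over $r$, and use that $(M_n)$ is tight.
\end{proof}

\section{Proof of the main result}\label{sec:main}

The following statement is Theorem 6.1 of \cite{dds}, except that (2) is no
longer restricted to $\alpha<\alpha_0$.

\begin{theo}\label{theo:main}
Let $\alpha\in(1,2)$, and suppose that \eqref{eq:H} holds with $C_0>0$ and
$\zeta>1-1/\alpha$. Let $t\in(0,\gamma)$.
\begin{enumerate}
\item We have $\displaystyle n^{-2+\alpha}L^{(n)}_t\cvp a(t)$.
\item We have
\[
n^{-1+\alpha-1/\alpha}\left(L^{(n)}_t-a(t)n^{2-\alpha}\right)\cvd V^*_t .
\]
\item If $\alpha\geq\alpha_0$, then for every $\varepsilon>0$,
\[
n^{-\varepsilon}\left(L^{(n)}_t-a(t)n^{2-\alpha}\right)\cvp0 .
\]
\end{enumerate}
\end{theo}

\begin{proof}
The left-hand side of (2) equals $(n^{\alpha-2}L^{(n)}_t-a(t))/\eta_n$. The
three error terms in Lemma \ref{lem:length} are $o(\eta_n)$, respectively
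because $\alpha<2$, $\zeta>1-1/\alpha$ and $\alpha>1$. So (2) follows from
Proposition \ref{prop:W}. It implies (1), as $\eta_n$ tends to $0$. It implies
(3), as $-1+\alpha-1/\alpha\geq0$ when $\alpha\geq\alpha_0$.
\end{proof}

We also recover Corollary 6.2 of \cite{dds}. The argument is the one given
there, with a single range of $\alpha$ to consider.

\begin{cor}\label{cor:mutations}
Under the assumptions of Theorem \ref{theo:main}, let $G$ be a standard
Gaussian random variable independent of $V$, and let
$\sigma=\max(1-\alpha+1/\alpha,\,1-\alpha/2)$. Then
\[
n^{-\sigma}\left(K^{(n)}_t-\theta a(t)n^{2-\alpha}\right)\cvd
\ind\{\alpha\leq\sqrt2\}\,\theta V^*_t
+\ind\{\alpha\geq\sqrt2\}\,\sqrt{\theta a(t)}\,G .
\]
\end{cor}

\begin{proof}
Let $H_n$ be the left-hand side of (2) in Theorem \ref{theo:main}. Set
$b_n=\theta a(t)n^{2-\alpha}$ and
$G_n=(K^{(n)}_t-\theta L^{(n)}_t)/\sqrt{b_n}$. For real $u$,
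\[
\E\left[\e^{iuG_n}\,\middle|\,L^{(n)}_t\right]
=\exp\left(\theta L^{(n)}_t
\left(\e^{iu/\sqrt{b_n}}-1-iu/\sqrt{b_n}\right)\right).
\]
This has modulus at most $1$, and by (1) it converges in probability to
$\e^{-u^2/2}$. Since $H_n$ is a function of $L^{(n)}_t$, the pair $(G_n,H_n)$
converges in distribution to $(G,V^*_t)$. It remains to write
\[
K^{(n)}_t-b_n=\theta\,n^{1-\alpha+1/\alpha}H_n
+\sqrt{\theta a(t)}\,n^{1-\alpha/2}G_n ,
\]
and to note that the difference $1/\alpha-\alpha/2$ of the two exponents has
the sign of $\sqrt2-\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am}
G.~Alsmeyer and A.~Marynych.
\newblock Renewal approximation for the absorption time of a decreasing Markov
chain.
\newblock {\em J. Appl. Probab.}, 53, 2016. arXiv:1509.01704.

\bibitem{bddk}
M.~Birkner, I.~Dahmer, C.~S. Diehl, and G.~Kersting.
\newblock The joint fluctuations of the lengths of the
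Beta$(2-\alpha,\alpha)$-coalescents.
\newblock arXiv:2009.13642, 2020.

\bibitem{dds}
J.-F. Delmas, J.-S. Dhersin, and A.~Siri-J\'egousse.
\newblock Asymptotic results on the length of coalescent trees.
\newblock {\em Ann. Appl. Probab.}, 18(3):997--1025, 2008.
Statement numbers refer to arXiv:0706.0204.

\bibitem{gimm}
A.~Gnedin, A.~Iksanov, A.~Marynych, and M.~M\"ohle.
\newblock On asymptotics of the beta coalescents.
\newblock {\em Adv. in Appl. Probab.}, 46, 2014. arXiv:1203.3110.

\bibitem{gy}
A.~Gnedin and Y.~Yakubovich.
\newblock On the number of collisions in $\Lambda$-coalescents.
\newblock {\em Electron. J. Probab.}, 12, 2007. arXiv:0704.3902.

\bibitem{kersting}
G.~Kersting.
\newblock The asymptotic distribution of the length of Beta-coalescent trees.
\newblock {\em Ann. Appl. Probab.}, 22(5):2086--2107, 2012.

\bibitem{ksw}
G.~Kersting, J.~Schweinsberg, and A.~Wakolbinger.
\newblock The evolving beta coalescent.
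\newblock {\em Electron. J. Probab.}, 19, 2014. arXiv:1402.4534.

\bibitem{kingman}
J.~F.~C. Kingman.
\newblock The coalescent.
\newblock {\em Stochastic Process. Appl.}, 13(3):235--248, 1982.

\bibitem{pitman}
J.~Pitman.
\newblock Coalescents with multiple collisions.
\newblock {\em Ann. Probab.}, 27(4):1870--1902, 1999.

\bibitem{sagitov}
S.~Sagitov.
\newblock The general coalescent with asynchronous mergers of ancestral lines.
\newblock {\em J. Appl. Probab.}, 36(4):1116--1125, 1999.

\bibitem{schweinsberg}
J.~Schweinsberg.
\newblock Coalescent processes obtained from supercritical Galton-Watson
processes.
\newblock {\em Stochastic Process. Appl.}, 106(1):107--139, 2003.

\bibitem{watterson}
G.~A. Watterson.
\newblock On the number of segregating sites in genetical models without
recombination.
\newblock {\em Theoret. Population Biology}, 7:256--276, 1975.

\end{thebibliography}

\end{document}
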